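\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\co}{{\rm co}}
\newcommand{\rlx}{{\rm rlx}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Nonlocal supremals with general supremands]{Cartesian convexity and nonlocal supremal functionals with general supremands}
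\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreisbeck, Ritorto and Zappale showed that Cartesian level convexity characterizes the weak$^*$ lower semicontinuity of nonlocal supremal functionals with homogeneous, coercive and lower semicontinuous supremands. We give a characterization for all normal supremands $W(x,y,\xi,\zeta)$, with measurable dependence on the space variables and no growth conditions. It becomes explicit under an equicontinuity assumption, and examples show that neither normality nor equicontinuity can be omitted from the respective statement. In the homogeneous case we treat arbitrary Borel supremands. The same criterion applies to gradients of scalar functions in every dimension, which answers a question of Torricelli and Zappale; for vectorial gradients, lower semicontinuity can depend on the domain. Finally, we give a general relaxation formula and show that, for homogeneous Lipschitz supremands and $\R^m$-valued fields with $m\ge2$, the optimal rate of approximation of the relaxation by $k$-point supremals is $k^{-2/(m-1)}$.
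\end{abstract}

\maketitle

\section{Introduction}

The direct method requires weak lower semicontinuity, and for each class of functionals one would like to read this property off the density. For local supremal functionals, the relevant conditions are level convexity \cite{ABP} and, for vectorial gradients, strong Morrey quasiconvexity \cite{BJW}. For homogeneous double integrals it is separate convexity \cite{BP}. Once a double integrand $f$ depends on the space variables, the criterion involves a test field: the function $\xi\mapsto\int_\Omega f(x,y,\xi,u(y))\,dy$ has to be convex for every $u$ and a.e.\ $x$, see Elbau \cite{Elb} and also \cite{BMC}.

This paper concerns the nonlocal supremal functionals
\begin{equation}\label{J}
J_W(u)=\esssup_{(x,y)\in\Omega\times\Omega}W(x,y,u(x),u(y)),\qquad u\in X:=L^\infty(\Omega;\R^m),
\end{equation}
where $\Omega\subset\R^n$ is nonempty, bounded and open, and $W$ is a Borel function with values in $\Rb=[-\infty,\infty]$. We call $W$ \emph{normal} if $W(x,y,\cdot,\cdot)$ is lower semicontinuous for all $x,y$, and \emph{homogeneous} if it does not depend on $x,y$. We always assume that $W(x,y,\xi,\zeta)=W(y,x,\zeta,\xi)$, since replacing $W$ by the maximum of these two values does not change $J_W$. Lower semicontinuity of functionals is meant in the sequential sense.

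The existing characterizations are for homogeneous, coercive and lower semicontinuous $W$. Kreisbeck and Zappale \cite{KZ1} settled the case $m=1$. For general $m$, Kreisbeck, Ritorto and Zappale \cite[Theorem~1.1]{KRZ} proved that $J_W$ is weakly$^*$ lower semicontinuous if and only if
\[
\widehat W(\xi,\zeta)=\max\{W(\xi,\zeta),W(\xi,\xi),W(\zeta,\zeta)\}
\]
is Cartesian level convex. Here $G:\R^m\times\R^m\to\Rb$ is \emph{Cartesian level convex} if
\[
G[A^\co]=G[A]\quad\text{for all nonempty }A\subset\R^m,\qquad\text{where }G[A]:=\sup\nolimits_{A\times A}G;
\]
it suffices to test finite sets. This was carried over to derivatives on an interval in \cite{TZ}, and \cite{MSZ} contains an analogue for jump energies. For supremands that depend on $x,y$, or on gradients in several variables, we know only of sufficient conditions. These are due to Gargiulo and Zappale \cite{GZ}; in the setting of \eqref{J}, their condition is separate level convexity of $W(x,y,\cdot,\cdot)$.

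Our main result is a necessary and sufficient condition for every normal supremand. For $v,w\in X$ and a finite set $\Vc\subset X$, let
\[
J_W(v,w)=\esssup_{(x,y)\in\Omega\times\Omega}W(x,y,v(x),w(y)),\qquad J_W[\Vc]=\max_{v,w\in\Vc}J_W(v,w).
\]
Let $\Dc_x$ be the family of measurable subsets of $\Omega$ with density one at $x$. For $u\in X$, $x\in\Omega$ and a nonempty finite set $A\subset\R^m$, we define the \emph{localized supremand}
\begin{equation}\label{loc}
W_x^u(A)=\sup_{\delta>0}\ \inf\Bigl\{J_W\bigl[\{u\}\cup\{v_a:a\in A\}\bigr]:\ v_a\in X,\ \{|v_a-a|<\delta\}\in\Dc_x\text{ for all }a\in A\Bigr\}.
\end{equation}
It measures the cost of oscillating among the values in $A$ near $x$, in the presence of $u$. We call a function $f$ of nonempty finite sets \emph{Cartesian level convex} if
\[
f(B)\le f(A)\qquad\text{whenever }B\subset A^\co .
\]
For $f(A)=G[A]$ this is the notion above.

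\begin{theorem}[Characterization of weak$^*$ lower semicontinuity]\label{t:main}
For every normal supremand $W$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $J_W$ is weakly$^*$ lower semicontinuous on $L^\infty(\Omega;\R^m)$;
\item[$(ii)$] for every $u\in X$ and a.e.\ $x\in\Omega$, the function $W_x^u$ is Cartesian level convex;
\item[$(iii)$] $J_W(\frac{v+w}{2})\le\max\{J_W(v),J_W(w),J_W(v,w)\}$ for all $v,w\in X$.
\end{itemize}
\end{theorem}

For homogeneous $W$, condition $(ii)$ is the Cartesian level convexity of $\widehat W$, so Theorem~\ref{t:main} contains \cite[Theorem~1.1]{KRZ}; see Remark~\ref{r:hom}. The theorem is false for general Borel supremands, even if $J_W$ is lower semicontinuous in the $L^1$-norm (Example~\ref{e:normal}).

The minimization in \eqref{loc} can be carried out for a large class of supremands. We say that a real-valued $W$ is \emph{equicontinuous at $(x,y)$} if, for every $p\in\R^m\times\R^m$,
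\begin{equation}\label{equi}
W(x',y',q)-W(x',y',p)\to0\qquad\text{as }(x',y',q)\to(x,y,p).
\end{equation}
This holds everywhere for continuous $W$, and also for $W=a(x,y)H(\xi,\zeta)$ with $H$ continuous and $a$ merely bounded and measurable. Set
\[
W_{x,y}(p)=\inf_{E\in\Dc_x,\ F\in\Dc_y}\ \esssup_{E\times F}W(\cdot,\cdot,p),\qquad
\Phi_x^u(\xi)=\esssup_{y\in\Omega}W(x,y,\xi,u(y)).
\]
If $W$ is continuous, then $W_{x,y}=W(x,y,\cdot,\cdot)$. In general, $W_{x,x}$ provides a trace on the null set $\{x=y\}$. We write $J_W(\cdot\,;\Omega')$ for the functional \eqref{J} with the supremum restricted to $\Omega'\times\Omega'$.

\begin{theorem}[Explicit criteria]\label{t:explicit}
Let $W$ be a real-valued normal supremand that is equicontinuous at $(x,x)$ for a.e.\ $x\in\Omega$.

$(a)$ The functional $J_W$ is weakly$^*$ lower semicontinuous if and only if
\[
G_x^u(\xi,\zeta):=\max\bigl\{W_{x,x}(\xi,\zeta),\ \Phi_x^u(\xi),\ \Phi_x^u(\zeta),\ J_W(u)\bigr\}
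\]
is Cartesian level convex for every $u\in X$ and a.e.\ $x\in\Omega$.

$(b)$ Let $W$ also be equicontinuous at a.e.\ $(x,y)$. Then $J_W(\cdot\,;\Omega')$ is weakly$^*$ lower semicontinuous for every Borel set $\Omega'\subset\Omega$ if and only if, for a.e.\ $(x,y)$ and all nonempty finite sets $A,B\subset\R^m$,
\begin{equation}\label{twosite}
\sup_{A^\co\times B^\co}W_{x,y}\le\max\Bigl\{\sup_{A\times A}W_{x,x},\ \sup_{A\times B}W_{x,y},\ \sup_{B\times B}W_{y,y}\Bigr\}.
\end{equation}
\end{theorem}

Part $(a)$ is the supremal counterpart of Elbau's criterion, while $(b)$ involves no test fields. Without equicontinuity both statements fail (Example~\ref{e:equi}), and in that generality we have no description of $W_x^u$ more explicit than \eqref{loc}.

For homogeneous supremands we need no hypothesis besides measurability.

\begin{theorem}[Homogeneous supremands and scalar gradients]\label{t:Borel}
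For every homogeneous Borel supremand $W$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $J_W$ is weakly$^*$ lower semicontinuous on $L^\infty(\Omega;\R^m)$;
\item[$(ii)$] $\widehat W$ is lower semicontinuous and Cartesian level convex, and every nonempty compact set $C\subset\R^m$ without isolated points satisfies
\begin{equation}\label{perfect}
\sup_{\xi\in C}W(\xi,\xi)\le\sup_{\xi,\zeta\in C,\ \xi\ne\zeta}W(\xi,\zeta).
\end{equation}
\end{itemize}
If $m=n$, they are also equivalent to
\begin{itemize}
\item[$(iii)$] $\varphi\mapsto J_W(\nabla\varphi)$ is weakly$^*$ lower semicontinuous on $W^{1,\infty}(\Omega)$.
\end{itemize}
\end{theorem}

If $W$ is lower semicontinuous, then $(ii)$ reduces to the Cartesian level convexity of $\widehat W$. Its necessity for $(iii)$ when $n>1$ was left open in \cite[Section~1]{TZ}. For gradients of vector-valued maps in several variables, there is no criterion in terms of $W$ alone: Example~\ref{e:domain} gives a coercive, lower semicontinuous $W$ whose functional is lower semicontinuous on a cube but not on a ball. We do not know whether this can happen for continuous $W$.

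When lower semicontinuity fails, one passes to
\[
J_W^\rlx(u)=\inf\bigl\{\liminf\nolimits_jJ_W(u_j):u_j\ws u\text{ in }X\bigr\}.
\]
Proposition~\ref{p:rlx} gives a formula for $J_W^\rlx$ for all normal $W$. In the setting of \cite{KZ1,KRZ}, the relaxation is again of the form \eqref{J} if $m=1$, but not always if $m\ge2$. It is natural to try to restore the structure with \emph{$k$-point supremals}
\[
I(u)=\esssup_{(x_1,\dots,x_k)\in\Omega^k}G(x_1,\dots,x_k,u(x_1),\dots,u(x_k)),\qquad G\text{ a Borel function}.
\]
No finite $k$ is enough, and we determine the order of the error.

\begin{theorem}[Optimal approximation of the relaxation]\label{t:rate}
For $m\ge2$ there are constants $c_m,C_m>0$ such that the following holds for all $k\ge2$.

$(a)$ If $W\ge0$ is homogeneous and $L$-Lipschitz, there is a $k$-point supremal $I$ with
\[
0\le J_W^\rlx(u)-I(u)\le C_mL\|u\|_\infty\,k^{-\frac2{m-1}}\qquad\text{for all }u\in X.
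\]

$(b)$ For the coercive Lipschitz supremand
\begin{equation}\label{sphere}
W(\xi,\zeta)=\max\Bigl\{\bigl||\xi|-1\bigr|,\ \bigl||\zeta|-1\bigr|,\ |\xi-\zeta|-\sqrt{2+2/m}\Bigr\},
\end{equation}
every $k$-point supremal $I$ satisfies $\sup_{\|u\|_\infty\le1}|J_W^\rlx(u)-I(u)|\ge c_mk^{-\frac2{m-1}}$.
\end{theorem}

The paper is organized as follows. Section~\ref{s:prel} fixes notation and constructs a mixture of two fields that sees all their interactions. This construction replaces the diagonalization of \cite{KZ1,KRZ}, which is tied to homogeneity. Section~\ref{s:loc} studies the localized supremand. Theorems~\ref{t:main} and~\ref{t:explicit} are proved in Section~\ref{s:lsc}, Theorem~\ref{t:Borel} in Section~\ref{s:hom}, and Theorem~\ref{t:rate} in Section~\ref{s:rate}. The appendix answers two questions on Cartesian convex hulls from \cite{KRZ}.

\section{Preliminaries}\label{s:prel}

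\subsection{Notation}
We write $|E|$ for the Lebesgue measure of $E$, $A^\co$ for the convex hull of $A$, and $B_r(\xi)$ for open Euclidean balls, with $B_r=B_r(0)$. On products of copies of $\R^m$ we use the maximum of the Euclidean norms. A \emph{rational ball} is an open ball with rational center and radius. Elements of $X$ are called fields and are identified with bounded Borel representatives. The essential range of a field $u$ is the compact set $R_u$. Finite sets of fields are nonempty, and $\Vc(x)=\{v(x):v\in\Vc\}$. We abbreviate $J=J_W$, and note that $J(v,w)=J(w,v)$.

By Fubini's theorem, $\Phi_x^u(\xi)$ is a Borel function of $(x,\xi)$, and
\begin{equation}\label{fubini}
J(v,u)=\esssup_{x\in\Omega}\Phi_x^u(v(x)).
\end{equation}
If $W$ is normal, then $\Phi_x^u$ is lower semicontinuous: if $\xi_j\to\xi$ and $\Phi_x^u(\xi_j)\le c$, then $W(x,y,\xi,u(y))\le c$ for a.e.\ $y$. If $W$ is normal and homogeneous, then
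\begin{equation}\label{range}
J(v,w)=\sup\nolimits_{R_v\times R_w}W.
\end{equation}
A density that is only measurable for the product of the Lebesgue and Borel $\sigma$-algebras can be made Borel by changing it for $(x,y)$ in a null set, so such densities are covered as well.

\subsection{Tools from measure theory}
We use the following standard facts.

\smallskip
(T1) \emph{Projection and selection} \cite[Theorems III.22, III.23]{CV}. If $\Gamma\subset\R^l\times\R^d$ belongs to the product of the Lebesgue and Borel $\sigma$-algebras, then its projection $P$ onto $\R^l$ is Lebesgue measurable, and there is a measurable map $P\to\R^d$ with graph in $\Gamma$.

\smallskip
(T2) \emph{Young measures} \cite[Theorem 8.6]{FL}, \cite[Proposition 2.3]{Ped}. If $u_j\ws u$ in $X$, then a subsequence generates a Young measure $(\nu_x)_x$ with uniformly bounded supports and barycenters $u(x)$. For every nonnegative normal $g$, this subsequence satisfies
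\[
\liminf_j\int_\Omega\int_\Omega g(x,y,u_j(x),u_j(y))\,dx\,dy\ge\int_\Omega\int_\Omega\int g(x,y,\cdot,\cdot)\,d(\nu_x\otimes\nu_y)\,dx\,dy.
\]

\smallskip
(T3) \emph{Oscillating partitions.} If $\theta_1,\dots,\theta_N\ge0$ are measurable with sum one, there are measurable partitions $(F_i^j)_{i}$ of $\Omega$ with $\one_{F_i^j}\ws\theta_i$ as $j\to\infty$. (Divide the intersections of $\Omega$ with small cubes according to the averages of the $\theta_i$.)

\subsection{Mixtures}
A field $u$ is a \emph{mixture} of $\Vc$ if $u(x)\in\Vc(x)$ a.e. Splitting $\Omega$ into finitely many sets on which $u$ agrees with an element of $\Vc$, we see that
\begin{equation}\label{mix}
J[\Vc\cup\{u\}]=J[\Vc]\qquad\text{for every mixture $u$ of $\Vc$.}
\end{equation}

\begin{lemma}[Generic mixtures]\label{l:mix}
Let $W$ be normal and $v,w\in X$. There is a measurable set $F\subset\Omega$ such that $u=v\one_F+w\one_{\Omega\setminus F}$ satisfies
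\[
J(f,u)=\max\{J(f,v),J(f,w)\}\qquad\text{for all }f\in X.
\]
In particular, $J(u)=J[\{v,w\}]$.
\end{lemma}

\begin{proof}
\emph{Step 1.} The measurable subsets of $\Omega$, modulo null sets, form a complete metric space with distance $|F\triangle F'|$. For a measurable set $S\subset\Omega\times\Omega$ with sections $S_x$, let
\[
\phi_S(F)=\bigl|\{x:\ |S_x|>0,\ |S_x\cap F|=0\}\bigr|.
\]
If $F_j\to F$ and $|S_x\cap F|>0$, then $|S_x\cap F_j|>0$ for large $j$. Hence $\phi_S$ is upper semicontinuous by Fatou's lemma. Given $F$ and $\eps\in(0,1)$, take sets $F_j$ with $\one_{F_j}\ws\eps$. Then $|S_x\cap F_j|\to\eps|S_x|$, so $\phi_S(F\cup F_j)\to0$, while $|F_j|\to\eps|\Omega|$. Thus every set $\{\phi_S<1/l\}$ is open and dense. Complementation is an isometry, so the sets $F$ with $\phi_S(F)=\phi_S(\Omega\setminus F)=0$ form a residual set.

\emph{Step 2.} For $g\in\{v,w\}$, $c\in\mathbb Q$ and a rational ball $O$, the set
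\[
S^{g,c,O}=\{(x,y):W(x,y,\xi,g(y))>c\text{ for all }\xi\in O\}
\]
is measurable by (T1). By Baire's theorem, there is one $F$ with $\phi_S(F)=\phi_S(\Omega\setminus F)=0$ for all these countably many $S$. Fix $x$ outside the corresponding null sets, and suppose that $\Phi_x^v(\xi)>c$. The set $\{y:W(x,y,\xi,v(y))>c\}$ has positive measure. By normality, it is covered by the sections $S_x^{v,c,O}$ with $\xi\in O$. One of them has positive measure and therefore meets $F$ in a set of positive measure. This gives $\Phi_x^u(\xi)>c$.

Arguing likewise for $w$, we obtain $\Phi_x^u\ge\max\{\Phi_x^v,\Phi_x^w\}$ for a.e.\ $x$. The reverse inequality is clear, and \eqref{fubini} yields the first claim. Applying it with $f=u$, and then with $f=v$ and $f=w$, yields the second.
\end{proof}

\section{The localized supremand}\label{s:loc}

In this section $W$ is normal. By definition, $W_x^u(A)\ge J(u)$, and $W_x^u(A)$ increases with $A$. Since fields are approximately continuous a.e., every finite set $\Vc\subset X$ satisfies
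\begin{equation}\label{upper}
W_x^u(\Vc(x))\le J[\Vc\cup\{u\}]\qquad\text{for a.e.\ }x.
\end{equation}

For $g\in X$, $c\in\mathbb Q$ and a rational ball $O$, the set
\[
P^g_{c,O}=\{x\in\Omega:\Phi_x^g(\eta)\le c\text{ for some }\eta\in O\}
\]
is measurable by (T1). By Lebesgue's density theorem, there is a null set $N_g$ such that
\begin{equation}\label{density}
x\in P^g_{c,O}\iff P^g_{c,O}\in\Dc_x\qquad\text{for all $x\in\Omega\setminus N_g$ and all such $c,O$.}
\end{equation}

\begin{lemma}\label{l:lower}
Let $u,g\in X$ and $c_0\in\Rb$ satisfy $J(f,g)\le\max\{c_0,J[\{u,f\}]\}$ for all $f\in X$. Then
\[
\Phi_x^g(\xi)\le\max\{c_0,W_x^u(\{\xi\})\}\qquad\text{for all }x\in\Omega\setminus N_g\text{ and }\xi\in\R^m.
\]
In particular, $\Phi_x^u(\xi)\le W_x^u(\{\xi\})$ for all $u\in X$, $x\in\Omega\setminus N_u$ and $\xi\in\R^m$.
\end{lemma}

\begin{proof}
Let $c>\max\{c_0,W_x^u(\{\xi\})\}$ be rational, and let $O$ be a rational ball containing $\xi$. By \eqref{loc}, there is $f\in X$ with $J[\{u,f\}]<c$ and $\{f\in O\}\in\Dc_x$. Then $J(f,g)\le c$, so \eqref{fubini} shows that $\{f\in O\}\subset P^g_{c,O}$ up to a null set. By \eqref{density}, $x\in P^g_{c,O}$. As $O$ is arbitrary and $\Phi_x^g$ is lower semicontinuous, $\Phi_x^g(\xi)\le c$. The last assertion is the case $g=u$, $c_0=-\infty$.
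\end{proof}

\begin{proposition}[Representation of $W_x^u$]\label{p:formula}
Let $W$ be real-valued, $u\in X$ and $x\in\Omega\setminus N_u$. If $W$ is equicontinuous at $(x,x)$, then $W_x^u(A)=G_x^u[A]$ for all nonempty finite sets $A\subset\R^m$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. By \eqref{equi}, every sufficiently small $\delta>0$ has the following property: if $E\subset B_\delta(x)$ and $|v_a-a|<\delta$ on $E$ for all $a\in A$, then
\begin{equation}\label{freeze}
|W(x',y',v_a(x'),v_b(y'))-W(x',y',a,b)|\le\eps\qquad\text{for }x',y'\in E,\ a,b\in A.
\end{equation}
For a competitor $(v_a)_a$ in \eqref{loc}, we can choose such an $E$ in $\Dc_x$, and obtain $W_{x,x}(a,b)\le J(v_a,v_b)+\eps$. Thus $W_{x,x}[A]\le W_x^u(A)$. Together with Lemma~\ref{l:lower} and $J(u)\le W_x^u(A)$, this proves $G_x^u[A]\le W_x^u(A)$.

Conversely, let $c>G_x^u[A]$ be rational. Choose rational balls $O_a$ with $a\in O_a\subset B_\delta(a)$. Then $x\in P^u_{c,O_a}$, so these sets belong to $\Dc_x$ by \eqref{density}. Since $\Dc_x$ is closed under finite intersections, there is $E\in\Dc_x$, contained in $B_\delta(x)$ and in all $P^u_{c,O_a}$, such that $W(\cdot,\cdot,a,b)\le c$ a.e.\ in $E\times E$ for all $a,b\in A$. By (T1), there are fields $v_a$ with
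\[
v_a(x')\in O_a\ \text{ and }\ \Phi^u_{x'}(v_a(x'))\le c\quad\text{for }x'\in E,\qquad v_a=u\quad\text{in }\Omega\setminus E.
\]
From $J(u)\le c$ and \eqref{fubini} we get $J(v_a,u)\le c$. Hence $W(x',y',v_a(x'),v_b(y'))\le c$ a.e.\ outside $E\times E$. On $E\times E$, this quantity is at most $c+\eps$ a.e.\ by \eqref{freeze}. As $\delta$ can be arbitrarily small, $W_x^u(A)\le c+\eps$.
\end{proof}

\begin{remark}[The homogeneous case]\label{r:hom}
If $W$ is homogeneous, then $W_x^u(A)=W[A\cup R_u]$. Indeed, ``$\le$'' follows from \eqref{range} with $v_a\equiv a$. For ``$\ge$'', note that $R_{v_a}$ meets $\overline B_\delta(a)$ for every competitor, and use the lower semicontinuity of $W$. So Theorem~\ref{t:main}\,$(ii)$ holds if $\widehat W$ is Cartesian level convex. The converse follows by testing with $u\equiv a\in A$.
\end{remark}

\section{Lower semicontinuity and relaxation}\label{s:lsc}

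\subsection{The general case}
We begin with the relaxation. The use of product Young measures in the next proof follows \cite{Ped,KZ2,GZ}.

\begin{proposition}[Relaxation formula]\label{p:rlx}
For every normal $W$ and $u\in X$,
\begin{equation}\label{rlx}
J^\rlx(u)=\inf\{J[\Vc]:\Vc\subset X\text{ finite},\ u(x)\in\Vc(x)^\co\text{ a.e.}\},
\end{equation}
and it suffices to take $\#\Vc\le m+1$.
\end{proposition}

\begin{proof}
Let $\Vc=\{v_1,\dots,v_N\}$ be admissible. By (T1), $u=\sum_i\theta_iv_i$ with measurable convex weights $\theta_i$. For partitions as in (T3), the mixtures $u_j=\sum_i\one_{F_i^j}v_i$ converge weakly$^*$ to $u$, and $J(u_j)\le J[\Vc]$ by \eqref{mix}. This proves ``$\le$''.

Now let $c>J^\rlx(u)$ be real. Take $u_j\ws u$ with $J(u_j)\le c$, generating a Young measure $\nu$. We apply (T2) to the normal function $g=\one_{\{W>c\}}$. For a.e.\ $(x,y)$, the open set $\{W(x,y,\cdot,\cdot)>c\}$ is then $\nu_x\otimes\nu_y$-null, so
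\begin{equation}\label{supports}
W(x,y,\cdot,\cdot)\le c\qquad\text{on }\supp\nu_x\times\supp\nu_y.
\end{equation}
The set $\{(x,\xi):\xi\in\supp\nu_x\}$ is product measurable, since its complement is the union of the sets $\{x:\nu_x(O)=0\}\times O$ over rational balls $O$. Moreover, $u(x)\in(\supp\nu_x)^\co$ a.e. By Carath\'eodory's theorem and (T1), there are fields $v_0,\dots,v_m$ with $v_i(x)\in\supp\nu_x$ and $u(x)\in\{v_0(x),\dots,v_m(x)\}^\co$ a.e. By \eqref{supports}, $J[\{v_0,\dots,v_m\}]\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
$(i)\Rightarrow(ii)$. We first show that finite sets $\Uc,\Vc\subset X$ satisfy
\begin{equation}\label{hull}
J[\Uc]\le J[\Vc]\qquad\text{if }\Uc(x)\subset\Vc(x)^\co\text{ a.e.}
\end{equation}
For $u_1,u_2\in\Uc$, let $u$ be their mixture from Lemma~\ref{l:mix}. Then $J[\{u_1,u_2\}]=J(u)=J^\rlx(u)\le J[\Vc]$ by $(i)$ and \eqref{rlx}, which gives \eqref{hull}.

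Now fix $u$, $x$ and finite sets $B\subset A^\co$, and write each $b\in B$ as a convex combination $\sum_a\theta_{b,a}a$. If $(v_a)_a$ is a competitor in \eqref{loc} for $A$ and $\delta$, then the fields $w_b=\sum_a\theta_{b,a}v_a$ form a competitor for $B$ and $\delta$. By \eqref{hull}, its cost is not larger. Hence $W_x^u(B)\le W_x^u(A)$.

\smallskip
$(ii)\Rightarrow(iii)$. Let $z=\frac12(v+w)$ and $c_0=J[\{v,w\}]$. For each $f\in X$, condition $(ii)$ and \eqref{upper} give
\begin{equation}\label{step}
W_x^f(\{z(x)\})\le W_x^f(\{v(x),w(x)\})\le J[\{f,v,w\}]\qquad\text{for a.e.\ }x.
\end{equation}
The last assertion of Lemma~\ref{l:lower} and \eqref{fubini} therefore yield $J(z,f)\le J[\{f,v,w\}]$. Let $u$ be the mixture of $v$ and $w$ from Lemma~\ref{l:mix}. Since $J(f,v)$ and $J(f,w)$ are at most $J(f,u)$, we obtain
\[
J(f,z)\le\max\{c_0,J[\{u,f\}]\}\qquad\text{for all }f\in X.
\]
So Lemma~\ref{l:lower} applies with $g=z$. Together with \eqref{step} for $f=u$ and \eqref{mix}, it shows that
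\[
\Phi_x^z(z(x))\le\max\{c_0,W_x^u(\{z(x)\})\}\le\max\{c_0,J[\{u,v,w\}]\}=c_0\qquad\text{for a.e.\ }x.
\]
By \eqref{fubini}, $J(z)\le c_0$.

\smallskip
$(iii)\Rightarrow(i)$. We claim that $J[\Vc\cup\{z\}]=J[\Vc]$ if $z=\frac12(v+w)$ with $v,w\in\Vc$. For $f\in\Vc$, Lemma~\ref{l:mix} provides a set $F$ such that $z\one_F+f\one_{\Omega\setminus F}$ has energy $J[\{z,f\}]$. This field is the midpoint of $v\one_F+f\one_{\Omega\setminus F}$ and $w\one_F+f\one_{\Omega\setminus F}$, which are mixtures of $\Vc$. By $(iii)$ and \eqref{mix}, $J[\{z,f\}]\le J[\Vc]$, and the claim follows.

Let $\Vc_j$ be the finite set of convex combinations of $\Vc$ with constant weights in $2^{-j}\mathbb Z$. Its elements arise from $\Vc$ by repeatedly taking midpoints, so $J[\Vc_j]=J[\Vc]$. If $u(x)\in\Vc(x)^\co$ a.e., then rounding the weights shows that $u$ is a uniform limit of mixtures $u_j$ of $\Vc_j$. Normality and \eqref{mix} give $J(u)\le\liminf_jJ(u_j)\le J[\Vc]$. By \eqref{rlx}, $J\le J^\rlx$, which is $(i)$.
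\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
Part $(a)$ follows from Theorem~\ref{t:main} and Proposition~\ref{p:formula}. For $(b)$, note that $J(\cdot\,;\Omega')=J_{W'}$ for the normal supremand $W'$ that equals $W$ if $x,y\in\Omega'$ and $-\infty$ otherwise.

\emph{Necessity.} Let $x\ne y$, and let $c$ exceed the right-hand side of \eqref{twosite}. There are disjoint Borel sets $E\in\Dc_x$ and $F\in\Dc_y$ such that $W(\cdot,\cdot,p)\le c$ holds a.e.\ in $E\times E$, $E\times F$ and $F\times F$ for all $p$ in $A\times A$, $A\times B$ and $B\times B$, respectively. With $\Omega'=E\cup F$ and $\Vc=\{a\one_E+b\one_F:a\in A,\ b\in B\}$, we have $J_{W'}[\Vc]\le c$. For $\alpha\in A^\co$ and $\beta\in B^\co$, \eqref{hull} gives $J_{W'}(\alpha\one_E+\beta\one_F)\le c$. Hence $W_{x,y}(\alpha,\beta)\le c$.

\emph{Sufficiency.} Suppose that $W$ is equicontinuous at $(x,y)$ and that fields $f,g$ are approximately continuous at $x,y$, respectively. Shrinking $E$ and $F$ and using \eqref{equi}, we find
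\begin{equation}\label{trace}
W_{x,y}(f(x),g(y))=\inf_{E\in\Dc_x,\ F\in\Dc_y}\ \esssup_{(x',y')\in E\times F}W(x',y',f(x'),g(y')).
\end{equation}
Let $v,w\in X$ and $z=\frac12(v+w)$. We use \eqref{trace} at $(x,x)$, $(x,y)$ and $(y,y)$. For a.e.\ $(x,y)\in\Omega'\times\Omega'$ we have $\Omega'\in\Dc_x\cap\Dc_y$, so the right-hand side of \eqref{twosite} with $A=\{v(x),w(x)\}$ and $B=\{v(y),w(y)\}$ is at most $J_{W'}[\{v,w\}]$.

On the other hand, $(x,y)\mapsto W(x,y,z(x),z(y))$ is approximately continuous a.e., and the sets $E\times F$ in \eqref{trace} have density one at $(x,y)$. Therefore
\[
W(x,y,z(x),z(y))\le W_{x,y}(z(x),z(y))\le J_{W'}[\{v,w\}]\qquad\text{a.e.\ in }\Omega'\times\Omega'.
\]
This is condition $(iii)$ of Theorem~\ref{t:main} for $W'$.
\end{proof}

If $W$ is continuous, then $E$ and $F$ in the proof of necessity can be taken to be balls, so open sets $\Omega'$ suffice in $(b)$.

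\subsection{Examples}
The first example shows that it is not enough to require Cartesian level convexity of each $W(x,y,\cdot,\cdot)$. The other two show that the hypotheses of Theorems~\ref{t:main} and~\ref{t:explicit} are needed.

\begin{example}[Interactions at a distance]
Let $\Omega_1,\Omega_2\subset\Omega$ be balls with disjoint closures, and let $H:\R^m\times\R^m\to[0,\infty)$ be symmetric and lower semicontinuous. Set $W=H(\xi,\zeta)$ if $(x,y)$ or $(y,x)$ lies in $\Omega_1\times\Omega_2$, and $W=0$ otherwise. Then $W_{x,x}=0$, and the criterion in Theorem~\ref{t:explicit}\,$(a)$ says that $\max\{J(u),\Phi_x^u\}$ has convex sublevel sets.

This holds if $H$ is separately level convex, that is, if each $H(\cdot,\zeta)$ has convex sublevel sets. Conversely, let $u=\xi_0$ in $\Omega_1$ and $u=\zeta$ elsewhere. For $x\in\Omega_1$, the criterion gives $H(\eta,\zeta)\le\max\{H(\xi_0,\zeta),H(\xi_1,\zeta)\}$ for all $\eta\in[\xi_0,\xi_1]$. So $J$ is weakly$^*$ lower semicontinuous exactly when $H$ is separately level convex. For $m\ge2$ this is strictly stronger than Cartesian level convexity \cite[Remark~3.3]{KRZ}.
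\end{example}

\begin{example}[Normality is needed]\label{e:normal}
Let $\Omega=(0,1)$, $m=1$ and $u_k=(1+\frac1k)r_k$, where $r_k:\Omega\to\{-1,1\}$ are the Rademacher functions. Set $W(x,y,\xi,\zeta)=0$ if $(\xi,\zeta)=(u_k(x),u_k(y))$ for some $k$, and $W=1$ otherwise. If $J(v,w)=0$, then $|v(x)|=|w(y)|$ for a.e.\ $(x,y)$. Both sides are then constant, and so $v=w=u_k$ for one $k$. In all other cases $J(v,w)=1$.

Hence $(iii)$ of Theorem~\ref{t:main} holds. So does $(ii)$, because $W_x^u(A)\in\{0,1\}$ vanishes only for singletons $A$. As $\|u_k-u_l\|_{L^1}\ge1$ for $k\ne l$, the functional is lower semicontinuous in the $L^1$-norm. However, $u_k\ws0$, $J(u_k)=0$ and $J(0)=1$.
\end{example}

\begin{example}[Equicontinuity is needed]\label{e:equi}
Let $\Omega=(0,1)$, $m=1$ and
\[
W(x,y,\xi,\zeta)=\min\bigl\{1,\ |x-y|^{-1}\dist\bigl((\xi-x,\zeta-y),\{0,1\}^2\bigr)\bigr\}\quad\text{for }x\ne y,
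\]
with $W=0$ for $x=y$. This supremand is continuous off the diagonal. If $|E|>0$, then $W(\cdot,\cdot,\xi,\zeta)=1$ near $(x_0,x_0)$, off the diagonal, for every density point $x_0\notin\{\xi,\xi-1\}$ of $E$. Thus $W_{x,x}\equiv1$, and both criteria of Theorem~\ref{t:explicit} hold trivially. But $J(u)=0$ whenever $u(x)-x\in\{0,1\}$ a.e., and the weak$^*$ limit $x\mapsto x+\frac12$ of such fields has energy $1$.
\end{example}

\section{Homogeneous supremands and gradients}\label{s:hom}

We need the following classical results.
\begin{itemize}
\item Mycielski's theorem \cite{Myc}: for every null set $N\subset[0,1]^2$ there is a nonempty perfect set $P\subset[0,1]$ such that $(s,t)\notin N$ for all distinct $s,t\in P$.
\item Every nonatomic Borel probability measure on a Borel subset of a Euclidean space is the image of the Lebesgue measure on $[0,1]$ under a Borel isomorphism. Every uncountable Borel set contains a Cantor set, and hence carries such a measure \cite[Theorems 17.41, 13.6]{Kec}.
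\item Brenier's theorem \cite{Bre}: every compactly supported probability measure on $\R^n$ is the image of the normalized Lebesgue measure on a given ball under the gradient of a convex function.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:Borel}]
$(ii)\Rightarrow(i)$. We first show that $J_W=J_{\widehat W}$. Let $c\ge J_W(u)$ be real, and let $\mu$ be the distribution of $u$, so that $W\le c$ holds $\mu\otimes\mu$-a.e. The Borel set $D=\{\xi:W(\xi,\xi)>c\}$ contains no atom of $\mu$. Suppose that $\mu(D)>0$, and transfer Mycielski's theorem to the normalized restriction of $\mu$ to $D$. This yields an uncountable Borel set, and hence a Cantor set $C\subset D$, such that $W(\xi,\zeta)\le c$ for all distinct $\xi,\zeta\in C$. This contradicts \eqref{perfect}. So $\mu(D)=0$, and $J_{\widehat W}(u)\le c$. The inequality $J_W\le J_{\widehat W}$ is trivial.

Let $u_E$ denote the average of $u$ over a set $E\subset\Omega$ of positive measure. Then
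\[
J_{\widehat W}(u)=\widehat W[R_u]=\sup_{E,F}\widehat W(u_E,u_F).
\]
The first identity is \eqref{range}. In the second, ``$\ge$'' follows from $u_E\in R_u^\co$ and Cartesian level convexity. For ``$\le$'', note that each $\xi\in R_u$ is the limit of the averages over $\{|u-\xi|<1/j\}$, and use lower semicontinuity. Each term in the supremum is weakly$^*$ lower semicontinuous in $u$, which proves $(i)$.

\smallskip
The implication $(i)\Rightarrow(iii)$ is trivial.

\smallskip
$(iii)\Rightarrow(ii)$. Assume that $0\in\Omega$, and set $\varphi^{\xi,\zeta}(x)=\max\{\xi\cdot x,\zeta\cdot x\}$. Then $J_W(\nabla\varphi^{\xi,\zeta})=\widehat W(\xi,\zeta)$. Since $\varphi^{\xi,\zeta}$ depends weakly$^*$ continuously on $(\xi,\zeta)$, the function $\widehat W$ is lower semicontinuous.

Next, let $A$ be finite, $\xi,\zeta\in A^\co$ and $\varphi=\varphi^{\xi,\zeta}$. We use a version of the pyramid construction for scalar differential inclusions (see, e.g., \cite{Dac}). With $h(x)=\max_{a\in A}a\cdot x$, we have $\varphi(x)-\varphi(z)\le h(x-z)$ for all $x,z$. Choose a finite $\frac1j$-net $Z_j$ of $\Omega$ and put
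\[
\varphi_j(x)=\min_{z\in Z_j}\{\varphi(z)+h(x-z)\}.
\]
This function is piecewise affine with $\nabla\varphi_j\in A$ a.e., and $\varphi\le\varphi_j\le\varphi+\frac2j\max_{a\in A}|a|$ in $\Omega$. Hence $\varphi_j\ws\varphi$, and $(iii)$ gives $\widehat W(\xi,\zeta)\le W[A]=\widehat W[A]$. So $\widehat W$ is Cartesian level convex.

Finally, let $C$ be as in $(ii)$ and $\xi\in C$. The uncountable compact set $C\cap\overline B_{1/j}(\xi)$ carries a nonatomic probability measure $\mu_j$. Brenier's theorem, applied on a ball containing $\overline\Omega$, gives a convex function $\varphi_j$ with $\varphi_j(0)=0$ whose gradient has distribution $\mu_j$. Then $\varphi_j\to\varphi^{\xi,\xi}$ in $W^{1,\infty}(\Omega)$. For a.e.\ $(x,y)$, the gradients $\nabla\varphi_j(x)$ and $\nabla\varphi_j(y)$ are distinct points of $C$. So $J_W(\nabla\varphi_j)$ is at most the right-hand side of \eqref{perfect}, and by $(iii)$ the same is true for $W(\xi,\xi)$.

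\smallskip
$(i)\Rightarrow(ii)$. We repeat the three steps above with fields. Replace $\nabla\varphi^{\xi,\zeta}$ by $\xi\one_F+\zeta\one_{\Omega\setminus F}$, where $0<|F|<|\Omega|$. In the second step, the $A$-valued approximations come from (T3). In the third, fields with distribution $\mu_j$ come from the isomorphism theorem.
\end{proof}

Condition \eqref{perfect} does not follow from the other two conditions in $(ii)$: the indicator function $W$ of $\{\xi=\zeta\}$ violates it, although $\widehat W\equiv1$.

\begin{example}[Vectorial gradients: dependence on the domain]\label{e:domain}
Let $n,d\ge2$ and $M_i=e_i\otimes e_i\in\R^{d\times n}$ for $i=1,2$. Consider
\[
K=\{0,M_1,M_2\}^2\cup[0,M_1]^2\cup[0,M_2]^2,
\]
and let $W=0$ on $K$ and $W(\xi,\zeta)=\max\{1,|\xi|,|\zeta|\}$ elsewhere. Then $W=\widehat W$ is coercive and lower semicontinuous. For $c\ge1$, the sublevel set of $\varphi\mapsto J_W(\nabla\varphi)$ in $W^{1,\infty}(\Omega;\R^d)$ is $\{\|\nabla\varphi\|_\infty\le c\}$, and for $0\le c<1$ it is the zero set. So the functional is weakly$^*$ lower semicontinuous exactly when its zero set is sequentially weakly$^*$ closed.

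Let $\Omega=(0,1)^n$ and $J_W(\nabla\varphi)=0$. Then $\nabla\varphi=t_1M_1+t_2M_2$ with $t_1t_2=0$ a.e. Being a gradient forces $t_i$ to depend only on $x_i$. By Fubini's theorem, $t_1\equiv0$ or $t_2\equiv0$. So the zero set is the union of the two weakly$^*$ closed sets $\{\nabla\varphi\in[0,M_i]\text{ a.e.}\}$, and lower semicontinuity holds.

Now let $\Omega$ be the unit ball, in which the caps $\{x_1>\frac34\}$ and $\{x_2>\frac34\}$ are disjoint. Take $\chi_j:\R\to\{0,1\}$ vanishing on $(-\infty,\frac34]$ with $\chi_j\ws\frac12$ on $(\frac34,1)$. The gradients $\chi_j(x_1)M_1+\chi_j(x_2)M_2$ have zero energy. Their weak$^*$ limit equals $\frac12M_1$ and $\frac12M_2$ on the two caps, and $(\frac12M_1,\frac12M_2)\notin K$. So lower semicontinuity fails.
\end{example}

\section{Approximation by $k$-point supremals}\label{s:rate}

For a homogeneous normal supremand, \eqref{rlx} takes the form
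\begin{equation}\label{homrlx}
J^\rlx(u)=\inf\{W[B]:B\subset\R^m\text{ compact},\ R_u\subset B^\co\},
\end{equation}
as in \cite[Section~5]{KRZ} for coercive $W$. Indeed, given $\Vc$, take $B=\bigcup_{v\in\Vc}R_v$ and use \eqref{range}. Given $B$, select $m+1$ fields with values in $B$ by Carath\'eodory's theorem and (T1).

The next lemma is a form of the polytope approximation theorem of Dudley \cite{Dud} and of Bronshtein and Ivanov \cite{BI}. We include their argument.

\begin{lemma}\label{l:poly}
Let $m\ge2$, $k\ge1$, and let $S\subset\overline B_r$ be nonempty and compact. There is $S_k\subset S$ with $\#S_k\le k$ and $S\subset S_k^\co+\overline B_\eta$, where $\eta=C_mr\,k^{-2/(m-1)}$.
\end{lemma}

\begin{proof}
Assume that $r=1$. For $\rho\in(0,1]$, take a $\rho$-net $Z$ of $\partial B_3$ with $\#Z\le C\rho^{1-m}$. For $z\in Z$, let $p(z)$ be the nearest point in $S^\co$. Given a unit vector $e$, let $s\in S$ maximize $e\cdot s$. Choose $t\ge2$ with $z'=s+te\in\partial B_3$, and $z\in Z$ with $|z-z'|\le\rho$. Since $p=p(z)$ satisfies $(z-p)\cdot(s-p)\le0$,
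\[
t\,e\cdot(s-p)=(z'-z)\cdot(s-p)+(z-p)\cdot(s-p)-|s-p|^2\le\rho|s-p|-|s-p|^2\le\rho^2/4.
\]
Comparing support functions gives $S\subset p(Z)^\co+\overline B_{\rho^2/8}$. Each $p(z)$ is a convex combination of $m+1$ points of $S$. For $k\ge(m+1)C$, choose $\rho$ with $(m+1)C\rho^{1-m}=k$. For smaller $k$, a single point suffices if $C_m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
$(a)$ Define
\[
G(\xi_1,\dots,\xi_k)=\inf\{W[A]:A\subset\R^m\text{ finite},\ \xi_1,\dots,\xi_k\in A^\co\}.
\]
If $A$ is admissible for $(\xi_i)_i$, then $\bigcup_i(A+\xi_i'-\xi_i)$ is admissible for $(\xi_i')_i$. So $G$ is $L$-Lipschitz, and the associated $k$-point supremal is $I(u)=\max_{R_u^k}G$. Any $k$ points of $B^\co$ lie in the convex hull of a finite subset of $B$. Thus \eqref{homrlx} gives $I\le J^\rlx$.

Apply Lemma~\ref{l:poly} to $S=R_u$ and $r=\|u\|_\infty$. If $A$ is finite with $S_k\subset A^\co$, then $B=A+\overline B_\eta$ is admissible in \eqref{homrlx}, and $W[B]\le W[A]+L\eta$. Taking the infimum over $A$ yields $J^\rlx(u)\le I(u)+L\eta$.

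\smallskip
$(b)$ Let $W$ be as in \eqref{sphere} and $\eps=\kappa\,k^{-2/(m-1)}$, where $\kappa\in(0,\frac12]$ will depend only on $m$. Choose a finite set $S\subset\partial B_{1/m+\eps}$ whose convex hull contains $\overline B_r$, with $r=\frac1m+\frac\eps2$. Let $u$ be a field with $R_u=S$.

\emph{Step 1: $J^\rlx(u)\ge\eps/10$.} Let $B$ be compact with $S\subset B^\co$ and $t=W[B]<1$. All $\xi,\zeta\in B$ satisfy
\[
\xi\cdot\zeta=\tfrac12\bigl(|\xi|^2+|\zeta|^2-|\xi-\zeta|^2\bigr)\ge(1-t)^2-\tfrac12\bigl(\sqrt{2+2/m}+t\bigr)^2\ge-\tfrac1m-4t.
\]
By linearity, this bound extends to $\zeta\in B^\co$. Taking $\zeta=-r\xi/|\xi|$ gives $r(1-t)\le\frac1m+4t$, and hence $t\ge\eps/10$. The claim follows from \eqref{homrlx}.

\emph{Step 2: $J^\rlx(v)=0$ if $R_v\subset S$ and $\#R_v\le k$.} Let $a_0,\dots,a_m$ be the vertices of a regular simplex inscribed in the unit sphere. Its edges have length $\sqrt{2+2/m}$, so $W[\{Qa_0,\dots,Qa_m\}]=0$ for every rotation $Q$. The rotated simplex is
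\[
\Sigma_Q=\{z:Qa_i\cdot z\ge-\tfrac1m\text{ for }i=0,\dots,m\}.
\]
If $s\in S$ violates the $i$th inequality, then the unit vector $e=-s/|s|$ satisfies $Qa_i\cdot e>(1+m\eps)^{-1}\ge1-m\eps$, that is, $|Qa_i-e|<\sqrt{2m\eps}$. For a uniformly distributed rotation, this has probability at most $C\eps^{(m-1)/2}$ with $C=C(m)$. So $R_v\not\subset\Sigma_Q$ has probability at most
\[
k(m+1)C\eps^{(m-1)/2}=(m+1)C\kappa^{(m-1)/2}.
\]
We fix $\kappa$ so that this is less than one. Then $R_v\subset\Sigma_Q$ for some $Q$, and \eqref{homrlx} applies.

\emph{Step 3.} For nonempty $T\subset S$ with $\#T\le k$, let $u_T$ equal $u$ on $u^{-1}(T)$ and a fixed element of $T$ elsewhere. The sets $u^{-1}(T)^k$ cover $\Omega^k$ up to a null set. Every $k$-point supremal therefore satisfies $I(u)\le\max_TI(u_T)$. If $|J^\rlx-I|\le\eta$ on the unit ball of $X$, then Steps 1 and 2 give $\eps/10-\eta\le I(u)\le\eta$. Hence $\eta\ge\eps/20$.
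\end{proof}

\appendix
\section{Two questions on Cartesian convex hulls}

A set $E\subset\R^m\times\R^m$ is Cartesian convex if $A\times A\subset E$ implies $A^\co\times A^\co\subset E$. Let $E^{\times\rm c}$ and $E^{\rm sc}$ be the smallest Cartesian convex and the smallest separately convex set containing $E$, and let $\widehat E=\{(\xi,\zeta):\{\xi,\zeta\}^2\subset E\}$. In \cite[Section~3.2]{KRZ} it is asked, for $E=\widehat E$, whether compactness of $E$ implies that of $E^{\times\rm c}$, and whether $E^{\times\rm c}=\widehat{E^{\rm sc}}$. Both answers are negative for $m=2$, and hence for all $m\ge2$. The first construction is in the spirit of the non-closed separately convex hulls of Aumann and Hart \cite{AH}.

\begin{example}[A finite set whose hull is not closed]
Let $a=(0,2)$, $c_\pm=(\pm3,0)$, $d_\pm=(\pm1,0)$, $p_\pm=(\pm1,1)$ and
\[
E=\{c_-,d_+,p_+\}^2\cup\{c_+,d_-,p_-\}^2\cup\{a,c_+\}^2\cup\{a,c_-\}^2\cup\{a,p_+\}^2.
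\]
Set $b_j=((-1)^j,2^{-j})$. We claim that $\{a,b_j\}^2\subset E^{\times\rm c}$ for all $j\ge0$. This holds for $b_0=p_+$. If it holds for an even $j$, then $b_j\in[d_+,p_+]$ gives $\{a,b_j,c_-\}^2\subset E^{\times\rm c}$, and $b_{j+1}=\frac12(b_j+c_-)$. For odd $j$, use $[d_-,p_-]$ and $c_+$. Thus $(a,d_+)$ lies in the closure of $E^{\times\rm c}$.

Now consider the convex sets
\[
L_\pm=[d_\mp,c_\pm],\qquad S_\pm=\{0<\xi_2\le1\}\cup L_\pm,\qquad H_\pm=\{\xi_2>0\}\cup\{c_\pm\}.
\]
The set $F=S_+^2\cup S_-^2\cup H_+^2\cup H_-^2$ contains $E$ but not $(a,d_+)$. Let $A^2\subset F$ and $A_0=A\cap\{\xi_2=0\}$. Then $A_0^2\subset L_+^2\cup L_-^2$, so $A_0\subset L_\sigma$ for one sign $\sigma$. If $A\subset\{\xi_2\le1\}$, then $A\subset S_\sigma$. Otherwise $A_0\subset\{c_+,c_-\}\cap L_\sigma$, and $A\subset H_\sigma$. Hence $F$ is Cartesian convex, and $(a,d_+)\notin E^{\times\rm c}$.
\end{example}

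\begin{example}[The two hulls differ]
Let $E=[0,2e_1]^2\cup[0,2e_2]^2\cup\{e_1+e_2\}^2$. If $A^2\subset E$, then $A$ is contained in one of these three convex sets, so $E^{\times\rm c}=E$. Since $(0,2e_1)$ and $(0,2e_2)$ lie in $E$, the pair $(0,e_1+e_2)$ lies in $E^{\rm sc}$, and by symmetry so does its transpose. Therefore $(0,e_1+e_2)\in\widehat{E^{\rm sc}}\setminus E^{\times\rm c}$.
\end{example}

\end{document}
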